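\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}\setlist{nosep}
\usepackage[all]{xy}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{literature}[theorem]{Literature}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\EL}{\mathcal{EL}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Tvar}{T^*_{\mathrm{var}}}
\newcommand{\bGamma}{\mathbf{\Gamma}}
\newcommand{\supp}{\operatorname{supp}}

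\begin{document}

\title{\Large\bf The Variational Principle in Thickened Smooth Sets:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Giotopoulos and Sati showed that the critical plots of a local action functional form a thickened smooth set, namely the intersection of the Euler--Lagrange section with the zero section. We give a short, self-contained proof for arbitrary field bundles, Lagrangians and Weil algebras. It uses Taylor's formula, integration by parts and two explicit constructions of variations. The tangent bundle of field space, the lifting of tangent vectors to paths, the variational bicomplex and completed tensor products all drop out of the argument. The Taylor lemma also yields, in a few lines each, the $\R$-algebraic description of the Cahiers topos and the description of perturbation theory as infinitesimal restriction.
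\end{abstract}

\begin{center}
\begin{minipage}{12cm}\small\tableofcontents\end{minipage}
\end{center}

\section{Introduction}

In \cite{GS25b}, Giotopoulos and Sati place Lagrangian field theory in the topos of \textit{thickened smooth sets}. There, a family of fields may depend on nilpotent parameters as well as on real ones. Their central result \cite[Thm.~3.17]{GS25b} says that, for all such families,
\begin{center}
\fbox{critical for the action} $\quad\Longleftrightarrow\quad$ \fbox{solves the Euler--Lagrange equations}\,,
\end{center}
so that the critical families form a sheaf. Our purpose is to give a simpler proof of this theorem, which is stated in full as Thm.~\ref{Main} below.

\paragraph{The setting.}
The theorem concerns the space $\CF$ of sections of a fiber bundle $F\to M$, probed by spaces $\R^k\times\D$ with $\D$ an infinitesimal point. Its proof in \cite{GS25b}, the only one known to us, rests on four results:
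\begin{itemize}
\item[\bf (a)] the identification of the synthetic tangent bundle $T\CF$ with the sections of the vertical bundle $VF$;
\item[\bf (b)] the fact that each thickened plot of $T\CF$ is the velocity of a path, proved by passing to Weil bundles and applying the corresponding lemma of \cite{GS25a};
\item[\bf (c)] the global first variation formula, carried over from the variational bicomplex as developed in \cite{GS25a};
\item[\bf (d)] non-degeneracy of the integrated pairing of $T\CF$ with $\Tvar\CF$ over the function algebra of each probe, obtained by writing both modules as completed tensor products.
\end{itemize}
The proof below uses none of these.

\begin{literature}[\bf Infinitesimals]
Maps from an infinitesimal point to a manifold are the near points of Weil \cite{We53}, and Lem.~\ref{Taylor} is a parametrized form of their classical description (see \cite[\S35]{KMS93}). We include its proof. The Cahiers topos is due to Dubuc \cite{Du79}; see also \cite{Ko06}. The $\R$-algebraic description of its site in \cite[Thm.~4.8]{GS25b} also follows from an earlier theorem of Borisov \cite{Bo11}, to which we return in \S\ref{AppCahiers}.
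\end{literature}

\begin{literature}[\bf Variational calculus]
The theorem for unthickened probes is in \cite[\S5.3]{GS25a}, with an exposition in \cite{Gi25}. For the calculus of variations in axiomatic synthetic differential geometry, see \cite{BH84}. Benini and Schenkel \cite{BS17} treat scalar fields in the Cahiers topos as functions with values in a Weil algebra, differentiated componentwise. We take the same view in each chart of a nonlinear bundle. Localizing a variation and integrating by parts is the classical method of Euler and Lagrange; see \cite{BDLR18} for a recent use on local functionals.
\end{literature}

\noindent{\bf Our approach.} The observation behind the proof is that the theorem never requires a path with an arbitrary prescribed velocity. Two operations suffice, and each is driven by a \textit{real-valued} function.
\begin{itemize}
\item A variation that is already given can be slowed down, by replacing $t$ with $\rho(x)t$. This splits its first variation into pieces that each live in one chart.
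\item Inside one chart, a multiple $th$ of a bump function can be added to one fiber coordinate. A real factor does not mix the components of a Weil algebra, so these variations detect every component of the Euler--Lagrange expression.
\end{itemize}

\paragraph{Structure and outline of results.}
\begin{itemize}
\item In \S\ref{SecPlots} we prove the Taylor lemma (Lem.~\ref{Taylor}) and define the objects that appear in the theorem.
\item In \S\ref{SecVar} we compute the first variation within one chart (Lem.~\ref{OneChart}), prove the theorem (Thm.~\ref{Main}), and deduce the description of Jacobi fields (Cor.~\ref{Jacobi}).
\item The Appendix \S\ref{App}, which the proof does not use, derives two further theorems of \cite{GS25b} from Lem.~\ref{Taylor}.
\end{itemize}

\section{Thickened plots in coordinates}\label{SecPlots}

Manifolds are smooth, Hausdorff, second countable and without boundary. Algebras are commutative $\R$-algebras with unit, and homomorphisms preserve the unit.

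\subsection{Maps out of thickened manifolds}

An infinitesimal point $\D$ is the formal dual of a \textit{Weil algebra}. This is a finite-dimensional algebra $W=\R\oplus V$ in which $V$ is an ideal with $V^{l+1}=0$ for some $l$. For a manifold $X$, the function algebra of $X\times\D$ is
\[
C^\infty(X)\otimes W\;=\;C^\infty(X,W)\,.
\]
Its elements are differentiated and integrated componentwise, and the Leibniz rule holds. A \textit{map} $\phi:X\times\D\to N$ to a manifold is a homomorphism $C^\infty(N)\to C^\infty(X,W)$, which we write as $f\mapsto f(\phi)$.

Every homomorphism $C^\infty(N)\to\R$ is evaluation at a unique point (Milnor's exercise, \cite[35.8--35.9]{KMS93}). Hence $f(\phi)\equiv f\circ\bar\phi$ modulo $V$ for a unique map $\bar\phi:X\to N$, the \textit{body} of $\phi$. The body is smooth because every $f\circ\bar\phi$ is.

\begin{lemma}[\bf Taylor substitution]\label{Taylor}
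Let $\phi:X\times\D\to N$ be a map.
\begin{itemize}
\item[\bf (i)] The value $f(\phi)(p)$ depends only on the $l$-jet of $f$ at $\bar\phi(p)$. In particular, $f(\phi)$ is defined on $\bar\phi^{-1}(O)$ whenever $f$ is smooth on an open set $O\subset N$. Maps restrict to, and glue along, open subsets of $X$.
\item[\bf (ii)] Let $y:O\xrightarrow{\sim}\R^n$ be a chart. Then $\phi\mapsto(y^a(\phi))_a$ is a bijection from the maps with body in $O$ to $C^\infty(X,W)^n$, and
\begin{equation}\label{Subst}
f(\phi)=\sum_{|I|\le l}\frac{(\partial_If)\circ\bar\phi}{I!}\;\nu^I,
\qquad \nu^a:=y^a(\phi)-y^a\circ\bar\phi\,.
\end{equation}
\item[\bf (iii)] In such a chart, every vector field $\partial$ on $X$ satisfies the chain rule
\begin{equation}\label{Chain}
\partial\big(f(\phi)\big)=\sum_a\frac{\partial f}{\partial y^a}(\phi)\;\partial\big(y^a(\phi)\big)\,.
\end{equation}
\end{itemize}
\end{lemma}

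\begin{proof}
Fix $p\in X$, put $q=\bar\phi(p)$, and let $\mathfrak m\subset C^\infty(N)$ be the ideal of functions vanishing at $q$. The homomorphism $f\mapsto f(\phi)(p)$ sends $\mathfrak m$ into $V$, so it kills $\mathfrak m^{l+1}$. By Taylor's formula with integral remainder, a function with zero $l$-jet at $q$ agrees near $q$ with an element of $\mathfrak m^{l+1}$. A function $g$ vanishing near $q$ also lies in $\mathfrak m^{l+1}$, since $g=g(1-\chi)^{l+1}$ for a suitable bump function with $\chi(q)=1$. This proves the first claim of (i). The other claims follow because the $f(\phi)$ are functions on $X$.

Replacing $f$ by its Taylor polynomial at $q$ gives \eqref{Subst} at $p$. Conversely, given an $n$-tuple, let $\bar\phi$ be its real part, read in the chart. The right side of \eqref{Subst} is then smooth on $X$. It is a homomorphism in $f$, because Taylor polynomials multiply modulo terms of degree greater than $l$. This proves (ii).

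By \eqref{Subst}, both sides of \eqref{Chain} at $p$ depend only on the $(l+1)$-jet of $f$ at $q$. So we may take $f$ to be a polynomial in $y$, and then \eqref{Chain} is the Leibniz rule.
\end{proof}

\subsection{Fields, actions and the Euler--Lagrange section}

The \textit{probes} are the spaces $\R^k\times\D$, with algebra homomorphisms as maps in the reverse direction. A probe is covered by the products of $\D$ with the members of a good open cover of $\R^k$. A \textit{thickened smooth set} is a sheaf on this site, and its elements over a probe are its \textit{plots}. Limits of sheaves are computed probe by probe.

\medskip
\noindent{\bf Fields.}
Let $F\to M$ be a fiber bundle over a compact oriented $d$-manifold. The plots of the field space $\CF=\bGamma_M(F)$ over $\R^k\times\D$ are the maps
\[
\phi:(\R^k\times M)\times\D\longrightarrow F\qquad\text{over } M.
\]
We write $(s,x)$ for points of $\R^k\times M$. An \textit{adapted chart} is an open set $O\subset F$ with coordinates $(x^\mu,u^a):O\xrightarrow{\sim}\R^d\times\R^n$, where the $x^\mu$ come from an oriented chart of $M$. Such charts cover $F$. Put
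\[
O_\phi:=\bar\phi^{-1}(O)\subset\R^k\times M,\qquad \phi^a:=u^a(\phi)\in C^\infty(O_\phi,W)\,.
\]
By Lem.~\ref{Taylor}, the $\phi^a$ determine $\phi$ on $O_\phi$, and any $n$ functions in $C^\infty(O_\phi,W)$ define a map over $M$ on this open set.

\medskip
\noindent{\bf Jets.}
From now on $\partial_I$ denotes partial derivatives in $x$. The prolongation $j^r\phi$ is the map to $J^r_MF$ whose jet coordinates $u^a_I$ are $\partial_I\phi^a$. For a function $G$ of the jet coordinates we abbreviate $G[\phi]:=G(j^r\phi)$. If $D_\mu$ is the total derivative, then \eqref{Chain} gives
\begin{equation}\label{Total}
\partial_\mu\big(G[\phi]\big)=(D_\mu G)[\phi]\,.
\end{equation}
The jet coordinates of two charts are related by iterated total derivatives, so \eqref{Total} shows that $j^r\phi$ does not depend on the chart.

\medskip
\noindent{\bf Lagrangians.}
A Lagrangian is a smooth bundle map $L:J^\infty_MF\to\wedge^dT^*M$ of finite order. It is enough that the order be locally finite; the sums over $I$ below are then locally finite, and nothing else changes. In an adapted chart write
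\[
L=\bar L\,\dd^dx,\qquad L^I_a:=\frac{\partial\bar L}{\partial u^a_I},\qquad E_a:=\sum_I(-1)^{|I|}D_IL^I_a\,.
\]
The $E_a$ are the components of the classical Euler--Lagrange form $EL:J^\infty_MF\to V^*F\otimes\wedge^dT^*M$ (see \cite{An92}). Define
\[
\CL(\phi):=L\circ j^\infty\phi,\qquad S(\phi):=\int_M\CL(\phi)\;\in\;C^\infty(\R^k,W),\qquad \EL(\phi):=EL\circ j^\infty\phi\,.
\]
The last is a plot of the \textit{variational cotangent bundle} $\Tvar\CF:=\bGamma_M(V^*F\otimes\wedge^dT^*M)$. It lies over $\phi$ and has fiber coordinates $E_a[\phi]$. The plot over $\phi$ with zero fiber coordinates is denoted by $0_\CF(\phi)$.

Pullback along a map of probes acts on $W$-valued functions of $(s,x)$ by the substitution \eqref{Subst} in $s$, combined with a homomorphism out of $W$. The variable $x$ is only a parameter here, so pullback commutes with $\partial_\mu$ and with $\int_M$. Thus $S:\CF\to\R$ and $\EL,\,0_\CF:\CF\to\Tvar\CF$ are maps of thickened smooth sets.

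\section{The variational principle}\label{SecVar}

\subsection{Variations within one chart}

\begin{definition}[\bf Critical plots, \cite{GS25b}]
A \textit{variation} of $\phi\in\CF(\R^k\times\D)$ is a plot $\phi_t\in\CF(\R^k\times\R_t\times\D)$ that restricts to $\phi$ at $t=0$. The plot $\phi$ is \textit{critical} if $\partial_tS(\phi_t)|_{t=0}=0$ for every variation. The set of critical plots is denoted by $\Crit(S)(\R^k\times\D)$.
\end{definition}

For a variation $\phi_t$, put $\omega(\phi_t):=\partial_t\CL(\phi_t)|_{t=0}$. Since $M$ is compact,
\[
\partial_tS(\phi_t)\big|_{t=0}=\int_M\omega(\phi_t)\,.
\]
In an adapted chart the variation has a \textit{velocity} $Z^a:=\partial_t\phi^a_t|_{t=0}\in C^\infty(O_\phi,W)$, and \eqref{Chain} gives
\begin{equation}\label{Linear}
\omega(\phi_t)=\sum_{a,I}L^I_a[\phi]\;\partial_IZ^a\;\dd^dx\qquad\text{on } O_\phi\,.
\end{equation}
Write $O_{\phi,s}:=\{x\in M\mid(s,x)\in O_\phi\}$. We say that $\phi_t$ is \textit{supported in $K\subset M$ at $s$} if $f(\phi_t)(s,x)$ is independent of $t$ for all $x\notin K$ and all $f\in C^\infty(F)$.

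\begin{lemma}[\bf First variation in one chart]\label{OneChart}
If $\phi_t$ is supported at $s$ in a compact set $K\subset O_{\phi,s}$, then at this value of $s$
\[
\int_M\omega(\phi_t)=\int_{O_{\phi,s}}\sum_aE_a[\phi]\,Z^a\,\dd^dx\,.
\]
\end{lemma}

\begin{proof}
At $s$, the velocity vanishes on $M\setminus K$ in every adapted chart. By \eqref{Linear}, so does $\omega(\phi_t)$. We may therefore integrate \eqref{Linear} over $O_{\phi,s}$, where the $Z^a(s,\cdot)$ have compact support. Integration by parts replaces $L^I_a[\phi]\,\partial_IZ^a$ by $(-1)^{|I|}\partial_I\big(L^I_a[\phi]\big)Z^a$, and \eqref{Total} finishes the proof.
\end{proof}

\subsection{The critical set is the Euler--Lagrange locus}

\begin{theorem}[\bf Variational principle, {\cite[Thm.~3.17]{GS25b}}]\label{Main}
Let $F\to M$ be a fiber bundle over a compact oriented manifold without boundary, and let $S=\int_M\CL$ be a local action functional on $\CF=\bGamma_M(F)$. Then:
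\begin{itemize}
\item[\bf (i)] The sets $\Crit(S)(\R^k\times\D)$ form a thickened smooth set.
\item[\bf (ii)] With its inclusion into $\CF$ as both projections, this is the pullback
\[
\xymatrix@R=1.6em@C=3.5em{
\Crit(S)\ar[r]\ar[d] & \CF\ar[d]^{\EL}\\
\CF\ar[r]^-{0_\CF} & \Tvar\CF\,.}
\]
\end{itemize}
\end{theorem}

\begin{proof}
Call a plot $\phi$ a \textit{solution} if $E_a[\phi]=0$ for all $a$ in every adapted chart. Both $\EL$ and $0_\CF$ are sections of $\Tvar\CF\to\CF$. Their pullback is therefore the subsheaf of $\CF$ on which they agree, and by Lem.~\ref{Taylor}(ii) its plots are the solutions. So both claims follow once we show that solutions and critical plots are the same.

\smallskip
\noindent\textit{Solutions are critical.}
Let $\phi_t$ be a variation of a solution $\phi$, and fix $s$. The open sets $O_{\phi,s}$ cover $M$. Choose a finite partition of unity $(\rho_i)$ with each $\supp\rho_i$ inside one of them. Let $\phi_{i,t}$ be the precomposition of $\phi_t$ with the smooth map
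\[
(s',t,x)\longmapsto\big(s',\,\rho_i(x)\,t,\,x\big)\,.
\]
This is a variation of $\phi$ supported in $\supp\rho_i$. In every adapted chart its velocity is $\rho_iZ^a$, where $Z^a$ is the velocity of $\phi_t$. Since \eqref{Linear} is linear in the velocity,
\[
\omega(\phi_t)=\sum_i\omega(\phi_{i,t})\,.
\]
By Lem.~\ref{OneChart}, each summand has integral zero at $s$. As $s$ was arbitrary, $\phi$ is critical.

\smallskip
\noindent\textit{Critical plots are solutions.}
Let $\phi$ be critical. Fix an adapted chart $O$, an index $b$, and a compactly supported smooth function $h:O_\phi\to\R$. Define
\[
\phi^a_t:=\phi^a+t\,h\,\delta^a_b\quad\text{over } O_\phi,
\qquad\qquad
\phi_t:=\phi\quad\text{over the complement of }\supp h\,.
\]
The two definitions agree on the overlap, so by Lem.~\ref{Taylor} they glue to a variation of $\phi$. At each $s$ it is supported in a compact subset of $O_{\phi,s}$, and Lem.~\ref{OneChart} gives
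\[
\int_{O_{\phi,s}}h\,E_b[\phi]\,\dd^dx=0\qquad\text{for all } s.
\]
Let $\lambda:W\to\R$ be linear. Take $h=\chi\cdot\lambda(E_b[\phi])$, where $\chi\ge0$ is any bump function in $O_\phi$. Applying $\lambda$ to the last equation yields
\[
\int_{O_{\phi,s}}\chi\;\lambda(E_b[\phi])^2\,\dd^dx=0\qquad\text{for all } s.
\]
The integrand is continuous and non-negative, so it vanishes. Since $\chi$ and $\lambda$ were arbitrary, $E_b[\phi]=0$.
\end{proof}

\begin{remark}[\bf Non-compact spacetimes]
If $M$ is not compact, call $\phi$ critical when $\int_M\omega(\phi_t)=0$ for every variation that is supported, at all $s$, in one compact set $K$. The same proof applies. In the first half, choose finitely many compactly supported $\rho_i$ whose sum is $1$ near $K$. The variations in the second half are already of the required kind.
\end{remark}

The \textit{synthetic tangent bundle} of a sheaf $\mathcal X$ is given by $T\mathcal X(\R^k\times\D)=\mathcal X(\R^k\times\D\times\D^1(1))$, where $\D^1(1)$ is dual to $\R[\epsilon]/(\epsilon^2)$. In an adapted chart, a plot of $T\CF$ thus has coordinates $\phi^a+\epsilon Z^a$. The result of \cite[Cor.~3.20]{GS25b} now also follows without lifting to paths.

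\begin{corollary}[\bf Jacobi fields]\label{Jacobi}
A plot of $T\CF$ belongs to $T\Crit(S)$ if and only if, in every adapted chart,
\[
E_a[\phi]=0\qquad\text{and}\qquad\sum_{b,I}\frac{\partial E_a}{\partial u^b_I}[\phi]\;\partial_IZ^b=0\,.
\]
\end{corollary}

\begin{proof}
For every function $G$ of the jet coordinates,
\[
G[\phi+\epsilon Z]=G[\phi]+\epsilon\sum_{b,I}\frac{\partial G}{\partial u^b_I}[\phi]\,\partial_IZ^b .
\]
Indeed, both sides are homomorphisms in $G$ and they agree on coordinates, so Lem.~\ref{Taylor}(ii) applies. Take $G=E_a$ and use Thm.~\ref{Main}.
\end{proof}

\section{Appendix}\label{App}

We record how two further theorems of \cite{GS25b} follow from Lem.~\ref{Taylor}. No new idea is claimed in this Appendix.

\subsection{Algebra maps preserve smooth operations}\label{AppCahiers}

In a $C^\infty$-ring $A$, any elements $a_1,\dots,a_n$ give an algebra homomorphism $C^\infty(\R^n)\to A$, written $f\mapsto f_A(a_1,\dots,a_n)$, which sends $y^i$ to $a_i$. A $C^\infty$-ring map is a map that commutes with all the operations $f_A$. Dubuc's site consists of the duals of the $C^\infty$-rings $C^\infty(X)\otimes_\infty W$, whose underlying algebras are $C^\infty(X,W)$ \cite[Thm.~III.5.3]{Ko06}.

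Borisov \cite{Bo11} proved that every algebra homomorphism from a $C^\infty$-ring to a near-point determined $C^\infty$-ring is a $C^\infty$-ring map; see also \cite{KKM87}. For the targets needed here, his argument reduces to the following.

\begin{proposition}[\bf The two sites agree, {\cite[Thm.~4.8, Cor.~4.9]{GS25b}}]
Let $A$ be a $C^\infty$-ring and $B=C^\infty(X)\otimes_\infty W$. Every algebra homomorphism $\alpha:A\to B$ is a $C^\infty$-ring map. Hence the $C^\infty$-algebraic and $\R$-algebraic categories of probes are canonically equivalent, and so are their sheaf toposes.
\end{proposition}

\begin{proof}
Fix $a_1,\dots,a_n\in A$. Both $f\mapsto\alpha\big(f_A(a_1,\dots,a_n)\big)$ and $f\mapsto f_B(\alpha a_1,\dots,\alpha a_n)$ are homomorphisms $C^\infty(\R^n)\to C^\infty(X,W)$ that send $y^i$ to $\alpha a_i$. By Lem.~\ref{Taylor}(ii) they are equal. The two sites therefore have the same objects, the same maps and the same covers.
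\end{proof}

\subsection{Perturbative expansions}

In this subsection $M$ may be any manifold. Fix an ordinary section $\phi$ of $F$ and put $H:=\phi^*VF$. Let $\kappa:H\to F$ be a smooth map over $M$ that takes the zero section to $\phi$ and restricts to a diffeomorphism between open neighborhoods of the two. The \textit{infinitesimal neighborhood} of a section consists of the plots having that section as body. By Lem.~\ref{Taylor}(i), the map $\xi\mapsto\kappa\circ\xi$ identifies the infinitesimal neighborhood of $0$ with that of $\phi$, and depends only on the germ of $\kappa$ along the zero section.

Let $Q:\CF\to\CG$ be a map of thickened smooth sets, where $\CG$ is $\R$ or the space of sections of a vector bundle. For sections $h_1,\dots,h_n$ of $H$, put
\[
Q_n(h_1,\dots,h_n):=\partial_{t_1}\cdots\partial_{t_n}\,Q\Big(\kappa\circ\sum_it_ih_i\Big)\Big|_{t=0}\,.
\]
Ordinary calculus on finite-dimensional spans shows that $Q_n$ is symmetric and multilinear. We apply it to families one value of $s$ at a time, and extend it $W$-multilinearly.

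\begin{proposition}[\bf Restriction is Taylor expansion, {\cite[Thm.~3.32]{GS25b}}]\leavevmode
\begin{itemize}
\item[\bf (i)] Every plot $\xi$ of $\bGamma_M(H)$ with zero body satisfies $Q(\kappa\circ\xi)=\sum_{n\le l}\frac1{n!}Q_n(\xi,\dots,\xi)$.
\item[\bf (ii)] The $Q_n$ and the restriction of $Q$ to the infinitesimal neighborhood of $\phi$ determine each other. The $Q_n$ depend on $\kappa$ only through its germ.
\item[\bf (iii)] If $Q=P\circ j^r$, then $Q(\kappa\circ\xi)=(P\circ J^r\kappa)\circ j^r\xi$ has order at most $r$. In this case $Q_n(h_1,\dots,h_n)$ is the $n$-th fiber derivative of $P\circ J^r\kappa$ at zero, evaluated on $j^rh_1,\dots,j^rh_n$. For an action over a compact domain, one integrates this expression.
\end{itemize}
\end{proposition}

\begin{proof}
We follow the factorization argument of \cite{GS25b}. Write $\xi=\sum_jh_jv_j$, where $v_1,\dots,v_m$ is a basis of $V$ and the $h_j$ are sections depending smoothly on $s$. Then $\kappa\circ\xi$ is the pullback of the ordinary plot $\Phi(s,t):=\kappa\circ\sum_jt_jh_j(s)$ along the map $\R^k\times\D\to\R^k\times\R^m$ with coordinates $(s,v_1,\dots,v_m)$. Naturality of $Q$ and \eqref{Subst} give
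\[
Q(\kappa\circ\xi)=\sum_{|I|\le l}\frac{v^I}{I!}\;\partial_t^I\,Q(\Phi)\big|_{t=0}\,,
\]
which is (i). Taking $W=\R[\epsilon_1,\dots,\epsilon_n]/(\epsilon_1^2,\dots,\epsilon_n^2)$ in (i) shows that $Q_n(h_1,\dots,h_n)$ is the coefficient of $\epsilon_1\cdots\epsilon_n$ in $Q(\kappa\circ\sum_i\epsilon_ih_i)$. This proves (ii).

For (iii), the chain rule \eqref{Chain} gives $j^r(\kappa\circ\xi)=J^r\kappa\circ j^r\xi$. The formula for $Q_n$ follows because $j^r$ is linear on sections of $H$, and parameter derivatives commute with integration over a compact domain.
\end{proof}

\end{document}
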